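\documentclass[onecolumn,prx,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Local conservation laws and local Hilbert space fragmentation\\
in arbitrary Bose-Hubbard lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all local conserved quantities of the Bose-Hubbard model on an arbitrary connected lattice, with any complex hoppings, any on-site potentials, and any nonzero on-site interactions of one sign. Every conserved operator whose range is smaller than the radius of the lattice is a linear combination of the Hamiltonian, the particle number, and local symmetries that permute sites and change their phases. The bound on the range is sharp, and the operator need not be polynomial, bounded, or translation invariant. A local lattice symmetry, known to be sufficient for local Hilbert space fragmentation, is therefore also necessary. For diamond necklaces, it follows that energy, particle number, and the number parities of the compact localized states give all the local conservation laws. Only energy and particle number remain in necklaces with unequal arms, although the flat band survives, and in the Lieb, kagome, and dice lattices at any flux. We also show, with no locality assumption, that every conserved polynomial in the boson operators is a polynomial in the Hamiltonian and the particle number.
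\end{abstract}
\maketitle

\section{Introduction}

The local conserved quantities of an isolated many-body system constrain the ensemble to which it can relax. If energy and particle number are the only ones, the eigenstate thermalization hypothesis \cite{Deutsch,Srednicki} is usually expected to apply. One way for it to fail is Hilbert space fragmentation, in which the dynamics splits into exponentially many sectors \cite{Sala,Khemani,Moudgalya}. The fragmentation is called strong if the largest sector is a vanishing fraction of the Hilbert space. It is called local if the sectors are labeled by operators that each act on a few sites \cite{Buca}.

Bosons in flat-band lattices provide simple examples. Dou\c{c}ot and Vidal found a local $\mathbb{Z}_2$ symmetry in the diamond chain with flux $\pi$ \cite{Doucot}. Tovmasyan \textit{et al.} obtained similar conserved quantities from local graph automorphisms of other chains, and noted that their argument does not extend directly to the two-dimensional dice lattice \cite{Tovmasyan}. Nicolau \textit{et al.} showed that Bose-Hubbard diamond necklaces conserve the parity of the occupation of each compact localized state (CLS), which leads to strong local fragmentation \cite{Nicolau1}. They suggested other lattices with orthogonal CLSs as further candidates, and the mechanism was later extended to lattices with local reflection symmetries \cite{Nicolau2}. More generally, disjoint translates of a conserved operator produce exponentially many sectors \cite{Budde}. These results give sufficient conditions. They leave open whether the known conservation laws are complete, and whether a flat band without a local symmetry can produce others.

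Completeness has been proved for other models by the method of Shiraishi \cite{Shiraishi}, including the Fermi-Hubbard and Holstein models on hypercubic lattices \cite{Futami,Ishii}. The closest result to ours is that of Sanatani and Shiraishi \cite{Sanatani}. As part of a classification of translation-invariant bosonic chains with symmetric nearest-neighbor hopping, they proved that the uniform Bose-Hubbard chain has no nontrivial local conserved quantity. The method follows the longest terms of a candidate operator along the lattice, so it depends on the geometry.

Here we solve the problem for Bose-Hubbard models on all connected lattices. Apart from energy and particle number, every local conserved quantity is a linear combination of local lattice symmetries. This supplies the converse to the mechanism of Refs.~\cite{Tovmasyan,Nicolau1,Nicolau2}, with non-Abelian local groups included. It also extends the Bose-Hubbard result of Ref.~\cite{Sanatani} to every dimension, unit cell, flux, and realization of disorder.

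Section~\ref{SecSystem} defines the models, states the classification, and derives its consequence for the strength of the fragmentation. Section~\ref{SecResults} contains the proof, followed in Sec.~\ref{SecModels} by a comparison of specific lattices. Section~\ref{SecConclusions} gives our conclusions and the questions that remain open.

\section{Physical system}\label{SecSystem}

Consider bosons on a finite set $\Lambda$ of $L\geq4$ sites, with Hamiltonian
\begin{equation}\label{EqH}
H=\sum_{x,y}h_{xy}b_x^\dagger b_y+\frac12\sum_x U_x n_x(n_x-1),
\end{equation}
where $n_x=b_x^\dagger b_x$. The particle number is $N=\sum_x n_x$. The matrix $h$ is Hermitian, and the graph that joins $x\neq y$ whenever $h_{xy}\neq0$ is connected. We take all $U_x>0$; attractive interactions follow from $H\to-H$. The graph distance is $\dist(x,y)$, and the radius of the lattice is
\begin{equation}
R=\min_x\max_y\dist(x,y).
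\end{equation}

Our main example is a necklace of $N_c$ unit cells with uniform couplings $\mathcal{J}$ and uniform interactions. Cell $k$ contains a row of central sites $C_{1,k},\dots,C_{n,k}$ and $m\geq2$ arm sites, each coupled to $C_{n,k}$ and $C_{1,k+1}$. The diamond necklaces of Ref.~\cite{Nicolau1} have $m=2$. Labeling their arms by $\pm$, the CLS of cell $k$ and its conserved number parity are
\begin{equation}
a_k=(b_{+,k}-b_{-,k})/\sqrt2,\qquad \mathcal{P}_k=e^{i\pi a_k^\dagger a_k}.
\end{equation}
The parity is not a polynomial in the boson operators, so a classification has to allow a larger class of operators.

\subsection{Operators and their range}

By an operator we mean any matrix in the Fock basis, with no growth condition. We denote the space of operators by $\M$. Each has a unique formal normal-ordered expansion over multi-indices $\mu,\mu'$,
\begin{equation}\label{EqExpansion}
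Q=\sum_{\mu,\mu'}c_{\mu\mu'}\,(b^\dagger)^{\mu}b^{\mu'},
\end{equation}
because $\langle\mu|Q|\mu'\rangle$ is $\sqrt{\mu!\mu'!}\,c_{\mu\mu'}$ plus finitely many contributions of lower degree. The finite expansions form the algebra $\W$ of polynomials, and $\W_X$ consists of those involving only sites in $X$. A polynomial has finitely many nonzero entries in each row and column. It can therefore multiply any operator on either side, and no questions of convergence or domains arise.

The \emph{symbol} of $Q$ is obtained from Eq.~(\ref{EqExpansion}) by replacing $b_x,b_x^\dagger$ with commuting variables $z_x,\bar z_x$. The maps $[b_x,\,\cdot\,]$ and $[\,\cdot\,,b_x^\dagger]$ act on symbols as $\partial/\partial\bar z_x$ and $\partial/\partial z_x$. In particular, an operator that commutes with all polynomials is a constant. The \emph{leading symbol} of a polynomial is the part of highest degree. Leading symbols multiply when polynomials do.

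We say that $Q$ has \emph{range at most $r$} if no monomial in Eq.~(\ref{EqExpansion}) involves two sites farther apart than $r$. Writing $b^\#$ for either $b$ or $b^\dagger$, this means
\begin{equation}\label{EqRange}
[[Q,b_x^\#],b_y^\#]=0\qquad\text{whenever }\dist(x,y)>r.
\end{equation}
The definition covers strictly local operators and arbitrary sums of them over the lattice.

We call $Q$ \emph{conserved} if $[H,Q]=0$ on the whole Fock space. This includes every strictly local, number-conserving law that holds at arbitrarily large particle numbers. Indeed, surplus particles can be placed on a site where $[H,Q]$ acts trivially, so conservation at one particle number implies conservation at all smaller ones.

\subsection{Local symmetries and conserved quantities}\label{SecSymmetries}

A \emph{relabeling} with domain $X\subseteq\Lambda$ is a substitution
\begin{equation}
g(b_x)=e^{i\theta_x}b_{\pi(x)},\qquad x\in X,
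\end{equation}
with $\pi:X\to\Lambda$ injective. It extends to a homomorphism $\W_X\to\W$ that respects adjoints. If $X=\Lambda$, it is implemented by a unitary $\Gamma_g$ that fixes the vacuum and satisfies $\Gamma_gA=g(A)\Gamma_g$. Its \emph{support} is the set of sites with $g(b_x)\neq b_x$.

A relabeling with domain $\Lambda$ is a \emph{lattice symmetry} if $g(H)=H$, that is, if
\begin{equation}\label{EqSymmetry}
U_{\pi(x)}=U_x,\qquad h_{\pi(x)\pi(y)}=e^{i(\theta_y-\theta_x)}h_{xy}.
\end{equation}
The lattice symmetries form a group $G$. Since the graph is connected, $\pi$ determines the phases up to a common shift. The subgroup $G_o$ that fixes $b_o$, for a site $o$, therefore embeds in the permutation group of $\Lambda$. In the diamond necklace, $\mathcal{P}_k$ is $\Gamma_g$ for the exchange of the two arms of cell $k$.

\begin{theorem}
Let $r<R$. Every conserved operator of range at most $r$ has the form
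\begin{equation}\label{EqMain}
Q=c_HH+c_NN+\sum_g c_g\Gamma_g,
\end{equation}
where the sum runs over the lattice symmetries whose support has diameter at most $r$, including the identity.
\end{theorem}

Conversely, for $r\geq1$ every such operator is conserved and has range at most $r$. The condition $r<R$ cannot be relaxed, since on a ring the conserved operator $N^2$ has range $R$.

The theorem reduces the many-body problem to the single-particle condition (\ref{EqSymmetry}). It also shows that local fragmentation requires CLSs. A lattice symmetry $g\neq1$ commutes with $h$ on the single-particle space, so the image of $1-g$ is spanned by eigenstates of $h$ confined to the support of $g$ (compare Ref.~\cite{Rontgen}).

We can also bound the size of the sectors. Suppose that $g_1,\dots,g_M$ are nontrivial lattice symmetries with disjoint supports. Let $\mathscr{D}$ be the dimension of the space of $N_p$ particles, and let $\mathscr{D}_{max}$ be the largest dimension of a joint eigenspace of the $\Gamma_{g_j}$ in it. Then
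\begin{equation}\label{EqStrong}
\frac{\mathscr{D}_{max}}{\mathscr{D}}\leq\frac{(N_p+L)(N_p+L+1)}{L}\left(\frac{N_p+L}{2N_p+L}\right)^{M}.
\end{equation}
To see this, diagonalize each $g_j$ on its support and select one mode with eigenvalue different from $1$. Give the occupations of all $L$ modes independent distributions $(1-u)u^k$, with $u=N_p/(N_p+L)$. Once the unselected occupations are fixed, the eigenvalue of $\Gamma_{g_j}$ confines the $j$th selected occupation to a set $S$ with no two consecutive integers. The sets $S$ and $S+1$ are disjoint and $\Pr(S+1)=u\Pr(S)$, so $\Pr(S)\leq1/(1+u)$. Each joint eigenspace thus has probability at most $(1+u)^{-M}$. Conditioning on $N=N_p$ gives the uniform distribution, and this event has probability
\begin{equation}
\frac{L}{N_p+L}\binom{N_p+L}{N_p}u^{N_p}(1-u)^L\geq\frac{L}{(N_p+L)(N_p+L+1)},
\end{equation}
because $N_p$ is the mode of the binomial distribution. This proves Eq.~(\ref{EqStrong}).

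In a periodic model, one symmetry of bounded support has $M\propto L$ disjoint translates. At any fixed range, a large periodic Bose-Hubbard model therefore falls into one of two classes. Either $H$ and $N$ are its only local conservation laws, or it is strongly fragmented, with $\mathscr{D}_{max}/\mathscr{D}$ exponentially small in $L$ at every positive density.

\section{Analytical results}\label{SecResults}

After three algebraic lemmas, we prove two statements that assume no locality. The first classifies the conserved operators that act trivially on one site, and the second classifies the conserved polynomials. The theorem follows by combining them.

\subsection{Intertwiners}

We will need to work with operators modulo certain subspaces. Let $\B$ denote either $\M$ or its quotient by a subspace that is closed under left and right multiplication by polynomials. In both cases $\B$ is a bimodule over $\W$: polynomials multiply its elements on both sides.

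For a relabeling $g$ with domain $X$, and for $\ell=b_x^\#$ with $x\in X$, define a map on $\B$ by
\begin{equation}
D^g_\ell\,q=q\ell-g(\ell)q.
\end{equation}
Direct expansion gives, for polynomials $A$ and $A'$,
\begin{align}
[D^g_\ell,D^{g'}_{\ell'}]&=[g(\ell),g'(\ell')]-[\ell,\ell'],\label{EqDD}\\
D^g_\ell(AqA')&=A(D^g_\ell q)A'+[A,g(\ell)]qA'+Aq[A',\ell].\label{EqLeibniz}
\end{align}
The right-hand side of Eq.~(\ref{EqDD}) is a number, and it vanishes for $g=g'$.

We call $q$ a \emph{$g$-intertwiner} if all $D^g_\ell q$ vanish, that is, if $qA=g(A)q$ for all $A\in\W_X$. For $\B=\M$ and $X=\Lambda$, the $g$-intertwiners are the multiples of $\Gamma_g$, since $q\Gamma_g^{-1}$ commutes with all polynomials. Let $\B_g$ be the set of elements annihilated by all sufficiently long products of the $D^g_\ell$. By Eq.~(\ref{EqLeibniz}), $\B_g$ is closed under multiplication by polynomials, and hence under every map $D^{g'}_{\ell'}$.

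\begin{lemma}\label{LemSeparation}
Let $g_0,\dots,g_s$ be distinct relabelings with the same domain, and let $q_i\in\B_{g_i}$ with $q_0\neq0$. Some product of the maps $D^{g_i}_\ell$ annihilates $q_1,\dots,q_s$ and sends $q_0$ to a nonzero $g_0$-intertwiner. In particular, the sum of the spaces $\B_{g_i}$ is direct.
\end{lemma}

\begin{proof}
For $i\geq1$, choose $x$ with $g_i(b_x)\neq g_0(b_x)$, and put $D=D^{g_i}_{b_x}$ and $D'=D^{g_0}_{b_x^\dagger}$. By Eq.~(\ref{EqDD}), $[D,D']=c\neq0$. The map $D$ is injective on $\B_{g_0}$. Otherwise, take $q\neq0$ in its kernel and the least $k\geq1$ with $D'^kq=0$. Then $0=DD'^kq=kc\,D'^{k-1}q$, a contradiction. A high power of $D$ thus annihilates $q_i$ but not $q_0$. Do this for each $i$ in turn. Finally, apply a longest product of the $D^{g_0}_\ell$ that does not annihilate the image of $q_0$.
\end{proof}

The next lemma uses the dual-basis argument from the Galois theory of rings \cite{Chase,Montgomery}.

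\begin{lemma}\label{LemDecomposition}
Let $g$ be a relabeling with domain $X$, and let $K$ be a finite group of relabelings of $X$ onto itself. If $qA=g(A)q$ for every $K$-invariant $A\in\W_X$, then $q=\sum_{\sigma\in K}q_\sigma$, where $q_\sigma$ is a $g\sigma$-intertwiner.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{LemSeparation} to the operators $\Gamma_\sigma$ on the Fock space of $X$, with $g_0=1$. After normalization, it gives finitely many $A_i,B_i\in\W_X$ with $\sum_iA_i\Gamma_\sigma B_i=\delta_{\sigma,1}$. Hence $\sum_iA_i\sigma(B_i)=\delta_{\sigma,1}$, and likewise $\sum_i\sigma(A_i)B_i=\delta_{\sigma,1}$. The polynomial $\Sigma(A)=\sum_\sigma\sigma(A)$ is $K$-invariant, and
\begin{equation}
\sum_iA_i\,\Sigma(B_iA)=A=\sum_j\Sigma(AA_j)\,B_j\qquad(A\in\W_X).
\end{equation}
Define $q_\sigma=\sum_ig\sigma(A_i)\,q\,B_i$. Moving invariant polynomials through $q$ gives $\sum_\sigma q_\sigma=q\sum_i\Sigma(A_i)B_i=q$ and
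\begin{equation}
q_\sigma A=\sum_{i,j}g\sigma(A_i)\,q\,\Sigma(B_iAA_j)B_j=\sum_jg\sigma(AA_j)\,q\,B_j=g\sigma(A)\,q_\sigma .
\end{equation}
\end{proof}

\begin{lemma}\label{LemLifting}
Let $g$ have domain $\Lambda$ and let $Q\in\M$. If every $D^g_\ell Q$ is a polynomial, then $Q$ is a polynomial plus a multiple of $\Gamma_g$.
\end{lemma}

\begin{proof}
For $g=1$, all derivatives of the symbol of $Q$ are polynomials, so $Q$ is a polynomial. Otherwise, choose $x$ in the support of $g$, and put $D=D^g_{b_x}$ and $D'=D^g_{b_x^\dagger}$. On polynomials, these maps multiply the leading symbol by the coprime linear forms $\zeta=z_x-e^{i\theta_x}z_{\pi(x)}$ and $\bar\zeta$, respectively. In particular, they are injective on $\W$.

If $DQ\neq0$, the identity $D'DQ=DD'Q$ shows that $\zeta$ divides the leading symbol of $DQ$. Subtracting a suitable polynomial from $Q$ then lowers the degree of $DQ$. After finitely many steps, $DQ=0$. Now $DD^g_\ell Q=0$ for every $\ell$, so injectivity gives $D^g_\ell Q=0$. Thus $Q$ is a multiple of $\Gamma_g$.
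\end{proof}

\subsection{Conserved operators that avoid one site}

Commutators with $H$ carry information from one site to its neighbors. This idea is familiar from the control of spin networks \cite{Burgarth} and of classical anharmonic networks \cite{Cuneo}. We also use the fact that a Kerr nonlinearity generates all single-mode polynomials \cite{Lloyd}. The difficulty here is that neighbors may be indistinguishable, and that interference may stop the propagation. We handle both by splitting the operator into intertwiners at each step.

\begin{proposition}\label{PropSite}
If $q\in\B$ commutes with $H$, $b_o$, and $b_o^\dagger$, then $q=\sum_{g\in G_o}q_g$, where $q_g$ is a $g$-intertwiner. In particular, a conserved operator that acts trivially on site $o$ is a linear combination of the $\Gamma_g$ with $g\in G_o$.
\end{proposition}

\begin{proof}
Call a pair $(q,g)$ \emph{admissible} if $q$ is a nonzero $g$-intertwiner that commutes with $H$, the relabeling $g$ fixes $b_o$, and $U_{\pi(x)}=U_x$ on its domain $X$. A nonzero $q$ as in the statement is admissible with $X=\{o\}$. We show that if $X\neq\Lambda$, then $q$ is a finite sum of elements that are admissible with strictly larger domains.

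\emph{Step 1: a linear relation outside $X$.} Let $\mathfrak a\subset\W\oplus\W$ be the algebra generated by $(H,H)$ and the pairs $(g(A),A)$ with $A\in\W_X$. It is closed under adjoints, and every $(A',A)\in\mathfrak a$ satisfies $A'q=qA$. In particular, if a pair of numbers lies in $\mathfrak a$, the two numbers are equal.

Let $Y$ be the disjoint union of $Y'=\Lambda\setminus\pi(X)$ and $Y''=\Lambda\setminus X$. For $w\in\mathbb{C}^Y$ and a single-mode polynomial $p$, write
\begin{equation}
\langle w;p\rangle=\Big(\sum_{y\in Y'}w_yp_y,\ \sum_{y\in Y''}w_yp_y\Big),
\end{equation}
where $p_y=p(b_y,b_y^\dagger)$. With products of weights taken site by site,
\begin{equation}
[\langle w;p\rangle,\langle w';p'\rangle]=\langle ww';[p,p']\rangle .
\end{equation}
We claim that the vector space $V=\{w:\langle w;b\rangle\in\mathfrak a\}$ is nonzero. Choose $x\in X$ with a neighbor outside $X$, and use
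\begin{equation}\label{EqMotion}
[b_x,H]=U_xb_x^\dagger b_x^2+\sum_yh_{xy}b_y .
\end{equation}
From $[(g(b_x),b_x),(H,H)]$ subtract $(g(A),A)$ with $A=U_xb_x^\dagger b_x^2+\sum_{y\in X}h_{xy}b_y$. The cubic terms cancel because $U_{\pi(x)}=U_x$. What remains is a pair of linear combinations of annihilation operators, the second being $\sum_{y\notin X}h_{xy}b_y\neq0$. For $y\in X$, its commutator with $(g(b_y^\dagger),b_y^\dagger)$ is a pair of numbers $(c,0)$, so $c=0$. The first component therefore contains no mode in $\pi(X)$, which proves the claim.

\emph{Step 2: all single-mode polynomials on a set of sites.} Choose a nonzero $w\in V$ whose support $C\subseteq Y$ is minimal. Every element of $V$ supported in $C$ is then a multiple of $w$. By Eq.~(\ref{EqMotion}), $\mathfrak a$ contains
\begin{equation}
T=[\langle w;b\rangle,(H,H)]=\langle Uw;b^\dagger b^2\rangle+(\text{terms linear in annihilation operators}).
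\end{equation}
Since $[[\langle w;b\rangle,T],\langle w;b\rangle^\dagger]=2\langle U|w|^2w;b\rangle$, the function $U|w|^2$ is constant on $C$. Normalize $w$ and absorb its phases into the modes, separately in the two components. Then $w=\kappa^{-1}$, where $\kappa=\sqrt U$ on $C$ and all powers of $\kappa$ are taken to vanish outside $C$. The relation
\begin{equation}
[\langle\kappa^{k-2};b^k\rangle,T]=k\,\langle\kappa^{k-1};b^{k+1}\rangle
\end{equation}
shows that $\mathfrak a$ contains $\langle\kappa^{k-2};b^k\rangle$ and its adjoint for every $k\geq1$. Normal ordering gives
\begin{align}
\tfrac1{12}[b^4,b^{\dagger3}]&=b^{\dagger2}b^3+3b^\dagger b^2+2b,\\
\tfrac1{80}[[b^5,b^{\dagger2}],b^{\dagger2}]&=b^{\dagger2}b^3+3b^\dagger b^2+\tfrac32b .
\end{align}
Both expressions occur in $\mathfrak a$ with weight $\kappa^3$, so their difference shows that $\kappa^3\in V$. By minimality, $\kappa^3$ is proportional to $\kappa^{-1}$. Hence $U$ is constant on $C$.

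It follows that $\langle1_C;b^k\rangle\in\mathfrak a$ for all $k\geq1$, where $1_C$ is the indicator of $C$. Taking $j\leq k$ commutators of $b^k$ with $b^{\dagger2}$ gives a nonzero multiple of $b^{\dagger j}b^{k-j}$ plus terms of lower degree. Together with $[b,b^\dagger]=1$, this shows that
\begin{equation}\label{EqAllP}
\langle1_C;p\rangle\in\mathfrak a\qquad\text{for every single-mode polynomial }p.
\end{equation}

\emph{Step 3: enlarging the domain.} Let $C'=C\cap Y'$ and $C''=C\cap Y''$. For $p=1$, Eq.~(\ref{EqAllP}) gives $|C'|=|C''|$, so both sets are nonempty. Extend $g$ to a relabeling $\tilde g$ with domain $X\cup C''$ by any bijection from the rephased modes of $C''$ to those of $C'$. Let $K$ be the group of permutations of the rephased modes of $C''$.

The $K$-invariant polynomials in these modes are spanned by the sums of $p^{(1)}_{y_1}\cdots p^{(k)}_{y_k}$ over distinct sites $y_1,\dots,y_k$. Such a sum differs from $\prod_i\sum_yp^{(i)}_y$ by sums of the same type with smaller $k$. The invariants are therefore generated by the single sums $\sum_{y\in C''}p_y$. By Eq.~(\ref{EqAllP}), $qA=\tilde g(A)q$ for all $K$-invariant $A\in\W_{X\cup C''}$.

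Lemma~\ref{LemDecomposition} now gives $q=\sum_\sigma q_\sigma$, with $q_\sigma$ a $\tilde g\sigma$-intertwiner. The elements $[H,q_\sigma]\in\B_{\tilde g\sigma}$ add up to zero, so each vanishes by Lemma~\ref{LemSeparation}. Since $U$ is constant on $C$, every pair $(q_\sigma,\tilde g\sigma)$ with $q_\sigma\neq0$ is admissible.

\emph{Step 4: the full lattice.} After finitely many repetitions, all domains equal $\Lambda$. Each resulting pair satisfies $Aq=0$ with $A=H-g(H)$. Whenever $Aq=0$, we also have $[A,g(\ell)]q=Aq\ell-g(\ell)Aq=0$. Repeated commutators would reduce a nonzero $A$ to a nonzero number, contradicting $q\neq0$. Hence $g(H)=H$ and $g\in G_o$.
\end{proof}

\subsection{Conserved polynomials}

We next expand a conserved polynomial in harmonics of the on-site phases. The use of the harmonics $i\alpha+\beta$ below comes from the work of Kozlov and Treshchev on classical systems on a torus \cite{Kozlov}. For these harmonics, the terms of highest degree are unaffected by operator ordering and involve only two adjacent bonds.

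\begin{proposition}\label{PropPolynomial}
Every conserved polynomial is a polynomial in $H$ and $N$.
\end{proposition}

\begin{proof}
Let $Q$ be a conserved polynomial of degree $d>0$. Write $Q=\sum_{\tau\in\mathbb{Z}^\Lambda}Q_\tau$, where $[n_x,Q_\tau]=\tau_xQ_\tau$. Let $e_x$ be the unit vectors of $\mathbb{Z}^\Lambda$, and define
\begin{equation}
I_x=\bar z_xz_x,\qquad \omega_\tau=\sum_x\tau_xU_xI_x,\qquad \partial_\tau=\sum_x\tau_x\frac{\partial}{\partial I_x},\qquad \|\tau\|=\sum_x\max(\tau_x,0).
\end{equation}

\emph{Step 1: degree bound.} The component $\tau$ of $[H,Q]=0$ reads
\begin{equation}\label{EqHarmonic}
Q_\tau\Big(\sum_x\tau_xU_xn_x+\text{const}\Big)+\sum_{x\neq y}h_{yx}\,[b_y^\dagger b_x,\,Q_{\tau-e_y+e_x}]=0 .
\end{equation}
For $\tau\neq0$ and $Q_\tau\neq0$, the first term has degree $\deg Q_\tau+2$. A commutator with $b_y^\dagger b_x$ does not raise the degree, and one hop changes $\|\tau\|$ by at most one. Induction on $k$ therefore shows that $\deg Q_\tau\leq d-2k$ whenever $\|\tau\|\geq k$. In particular, the leading symbol of $Q$ has $\tau=0$, so it is a polynomial $f(I)$.

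\emph{Step 2: two adjacent bonds.} Let $x$ and $x'$ be distinct neighbors of a site $y$, and put $\alpha=e_y-e_x$ and $\beta=e_y-e_{x'}$. For $i,j\geq0$, write the part of degree $d-2(i+j)$ of the symbol of $Q_{i\alpha+j\beta}$ as
\begin{equation}
(h_{yx}\bar z_yz_x)^i\,(h_{yx'}\bar z_yz_{x'})^j\,f_{ij}(I).
\end{equation}
The $f_{ij}$ are polynomials, finitely many are nonzero, and $f_{00}=f$. Set $f_{ij}=0$ if an index is negative.

For $\tau=i\alpha+j\beta$, take the part of degree $d-2(i+j)+2$ of Eq.~(\ref{EqHarmonic}). By Step 1, a hop contributes only if removing it lowers $\|\tau\|$. The only such hops are $\alpha$, if $i>0$, and $\beta$, if $j>0$. On leading symbols, $[b_y^\dagger b_x,\,\cdot\,]$ acts as $\bar z_y\,\partial/\partial\bar z_x-z_x\,\partial/\partial z_y$. This derivation annihilates $\bar z_y$, $z_x$, and $z_{x'}$, and it acts on functions of $I$ as $-\bar z_yz_x\partial_\alpha$. The same holds with $x'$ and $\beta$ in place of $x$ and $\alpha$. We obtain
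\begin{equation}\label{EqRecursion}
(i\omega_\alpha+j\omega_\beta)f_{ij}=\partial_\alpha f_{i-1,j}+\partial_\beta f_{i,j-1},
\end{equation}
in which $i$ is the integer index.

Introduce the polynomials $F_j(I,t)=\sum_if_{ij}t^i$ and the vector fields
\begin{equation}
Z=\partial_\alpha-\omega_\alpha\partial_t,\qquad Z'=\partial_\beta-\omega_\beta\partial_t .
\end{equation}
They commute with $\partial_t$, and with each other because $\partial_\alpha\omega_\beta=\partial_\beta\omega_\alpha=U_y$. For $j=0$ and $j=1$, Eq.~(\ref{EqRecursion}) becomes
\begin{equation}
ZF_0=0,\qquad(\omega_\beta-tZ)F_1=\partial_\beta F_0 .
\end{equation}
Hence $\Delta=F_1-\partial_tF_0$ satisfies
\begin{equation}\label{EqDelta}
(\omega_\beta-tZ)\Delta=Z'F_0 .
\end{equation}
The right-hand side is annihilated by $Z$. It is therefore constant along each integral curve of $Z$,
\begin{equation}
I(s)=I+s\alpha,\qquad t(s)=t-\omega_\alpha(I)\,s-\tfrac12(U_x+U_y)s^2 .
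\end{equation}
Along this curve, $Z=d/ds$ and $\omega_\beta$ grows as $U_ys$. Suppose that $\Delta$ restricts to a nonzero polynomial in $s$ with leading term $cs^k$. The left-hand side of Eq.~(\ref{EqDelta}) then has leading term
\begin{equation}
\big[U_y+\tfrac k2(U_x+U_y)\big]\,c\,s^{k+1},
\end{equation}
whose coefficient is nonzero because the interactions are positive. This contradicts constancy, so $\Delta=0$. At $t=0$ we get $f_{10}=f_{01}$, which by Eq.~(\ref{EqRecursion}) means
\begin{equation}\label{EqRatio}
\partial_\alpha f/\omega_\alpha=\partial_\beta f/\omega_\beta .
\end{equation}

\emph{Step 3: the whole lattice.} The ratio in Eq.~(\ref{EqRatio}) does not depend on the orientation of the bond. By connectedness, it is the same polynomial $\lambda$ on every bond. Put
\begin{equation}
E=\tfrac12\sum_xU_xI_x^2,\qquad \nu=\sum_xI_x,
\end{equation}
which are the leading symbols of $H$ and $N$. The bond vectors span the hyperplane $\sum_x\tau_x=0$, so $\partial_\tau f=\lambda\,\partial_\tau E$ for all $\tau$ in it. Complete $\nu$ to linear coordinates $(\nu,v)$, with $v\in\mathbb{R}^{L-1}$, in which $E=c\nu^2+|v|^2$. Then $\nabla_vf=2\lambda v$, so $f$ is constant on the spheres of fixed $\nu$ and $|v|$. It is therefore a polynomial in $\nu$ and $|v|^2$, that is, $f=\varphi(E,\nu)$. By homogeneity, $\varphi$ contains only monomials $E^i\nu^j$ with $4i+2j=d$. Thus $Q-\varphi(H,N)$ is conserved and has degree less than $d$. Induction on $d$ completes the proof.
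\end{proof}

\subsection{Conserved operators of finite range}

We now prove the theorem. Let $Q$ be conserved, with range at most $r<R$. Let $K$ be the subgroup of $G$ defined by $(\prod_xe^{i\theta_x})^{L!}=1$. It is finite, because each permutation leaves only a common phase free. It contains every $G_o$, because the product of the phases is a homomorphism and $g^{L!}=1$ for $g\in G_o$.

Fix a site $x$, and let $\M_x$ be the space of operators whose symbol has bounded degree in $z_x$ and $\bar z_x$. This is the space $\B_g$ for $\B=\M$ and the identity relabeling with domain $\{x\}$, so it is closed under multiplication by polynomials. Moreover,
\begin{equation}\label{EqIntersection}
\bigcap_{x\in\Lambda}\M_x=\W .
\end{equation}
Since $r<R$, there is a site $o$ with $\dist(x,o)>r$. By Eq.~(\ref{EqRange}), $[Q,b_o^\#]\in\M_x$. The class of $Q$ in $\M/\M_x$ therefore commutes with $H$, $b_o$, and $b_o^\dagger$. By Proposition~\ref{PropSite}, it is a sum of $g$-intertwiners with $g\in G_o\subseteq K$, so it commutes with every $K$-invariant polynomial $A$. In other words, $[Q,A]\in\M_x$. This holds for every $x$, so $[Q,A]$ is a polynomial by Eq.~(\ref{EqIntersection}).

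Lemma~\ref{LemDecomposition}, applied in $\M/\W$, now writes the class of $Q$ as a sum of $g$-intertwiners with $g\in K$. Applying Lemma~\ref{LemLifting} to a representative of each gives
\begin{equation}\label{EqSplit}
Q=P+\sum_{g\in K,\,g\neq1}c_g\Gamma_g,\qquad P\in\W .
\end{equation}
Each $\Gamma_g$ is conserved, and hence so is $P$.

It remains to impose the range condition. The terms of Eq.~(\ref{EqSplit}), and their double commutators in Eq.~(\ref{EqRange}), lie in spaces $\B_g\subset\M$ with distinct $g$. By Lemma~\ref{LemSeparation}, each term separately has range at most $r$. Since
\begin{equation}
[[\Gamma_g,b_x],b_y]=\big(g(b_x)-b_x\big)\big(g(b_y)-b_y\big)\Gamma_g,
\end{equation}
the coefficient $c_g$ vanishes unless the support of $g$ has diameter at most $r$.

By Proposition~\ref{PropPolynomial}, the leading symbol of $P$ is $\varphi(E,\nu)$. For two sites with $\dist(x,o)>r$, its mixed derivative with respect to $I_x$ and $I_o$ must vanish:
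\begin{equation}
\varphi_{EE}\,U_xU_oI_xI_o+\varphi_{E\nu}\,(U_xI_x+U_oI_o)+\varphi_{\nu\nu}=0 .
\end{equation}
For $L\geq4$, the functions $E$, $\nu$, $I_x$, and $I_o$ are independent, so all second derivatives of $\varphi$ vanish. The leading symbol is thus a multiple of $E$, $\nu$, or $1$. After subtracting a multiple of $H$, we are left with a polynomial in $H$ and $N$ of degree less than four in the boson operators. This is a linear combination of $N$ and $1$, which proves Eq.~(\ref{EqMain}). \hfill$\square$

\subsection{Model comparison and boundary conditions}\label{SecModels}

Consider first an open necklace with $N_c\geq2$ complete cells. The site $C_{n,N_c}$ is the only one adjacent to more than one site of degree one, so every symmetry fixes it and permutes the arms of the last cell. Distance from it sorts the remaining sites into layers, each consisting of one central site or of the arms of one cell. The couplings are uniform, so all phases in Eq.~(\ref{EqSymmetry}) are equal, and
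\begin{equation}
G=U(1)\times(S_m)^{N_c}.
\end{equation}
A nontrivial common phase has support $\Lambda$ and does not appear in Eq.~(\ref{EqMain}).

With periodic boundaries and $N_c\geq3$, the layers are the classes of sites with identical neighbors, and they form a ring of length at least six. A symmetry may now rotate or reflect this ring. If it does so nontrivially, it fixes at most two layers. There are three disjoint pairs of layers at distance $R$, so it moves both members of some pair and is excluded from Eq.~(\ref{EqMain}). Only permutations of the arms remain, as for open boundaries.

\begin{itemize}
\item \emph{Diamond necklaces.} For $m=2$, any $n$, any nonzero $\mathcal{J}$ and $U$, and either boundary condition, every conserved operator of range less than $R$ has the form
\begin{equation}
Q=c_HH+c_NN+\sum_{S\subseteq\{1,\dots,N_c\}}c_S\prod_{k\in S}\mathcal{P}_k .
\end{equation}
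The local conservation laws of Ref.~\cite{Nicolau1} are therefore complete. For open boundaries, Proposition~\ref{PropSite} gives more. If $o$ is any central site, every projector that commutes with $H$, $b_o$, and $b_o^\dagger$ is a sum of projectors onto parity sectors. No finer fragmentation, local or not and in any basis, survives the exchange of particles at that one site.

\item \emph{More than two arms.} For $m\geq3$, the conserved operators on the arms of one cell form the group algebra of $S_m$, which is non-Abelian. In the sector labeled by irreducible representations $\rho_1,\dots,\rho_{N_c}$, every multiplicity in the spectrum is a multiple of $\prod_k\dim\rho_k$. For the four-arm chain, Ref.~\cite{Nicolau2} singles out two commuting parities per cell. They generate a four-dimensional subalgebra of the complete algebra, which has dimension $24$.

\item \emph{Unequal arms.} For $m=2$, give the two bonds of the upper arm a coupling $\mathcal{J}_+>0$ and those of the lower arm a different coupling $\mathcal{J}_->0$. Each cell still has a CLS, proportional to $\mathcal{J}_-b_{+,k}-\mathcal{J}_+b_{-,k}$, and these states are orthogonal. If $\mathcal{J}_+^2+\mathcal{J}_-^2=2\mathcal{J}^2$, the rotated single-particle Hamiltonian is identical to that of Ref.~\cite{Nicolau1}. However, exchanging the arms now violates Eq.~(\ref{EqSymmetry}), so only $H$ and $N$ remain. Orthogonal CLSs that decouple at the single-particle level thus do not suffice for local fragmentation. The states with at most one boson in each CLS and none elsewhere are still exact eigenstates, but no local conservation law protects them.

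\item \emph{Higher dimensions.} In the standard drawings of the hypercubic, triangular, honeycomb, Lieb, kagome, and dice lattices, the positions $\mathbf r(x)$ are distinct and each site lies at the barycenter of its neighbors. A known argument for crystal nets \cite{Delgado} then excludes local symmetries. On a torus that is large compared with $r$, a symmetry whose support has diameter at most $r$ defines an automorphism $\pi$ of the infinite lattice that moves finitely many sites. The displacement $\mathbf r(\pi(x))-\mathbf r(x)$ equals its average over the neighbors of $x$ and has finite support, so it vanishes by the maximum principle. Thus $\pi$ is the identity, and the common phase is trivial. For any nonzero nearest-neighbor hoppings, fluxes, and potentials, only $H$ and $N$ remain. In particular, the conserved quantities of Ref.~\cite{Tovmasyan} have no counterpart for the Hamiltonian (\ref{EqH}) on the dice lattice, even when all bands are flat.
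\end{itemize}

\section{Conclusions}\label{SecConclusions}

We have classified the conserved quantities of range less than the lattice radius for every connected Bose-Hubbard model with at least four sites and interactions of one sign. They are spanned by the energy, the particle number, and the local lattice symmetries, with no exceptional values of the couplings. Local fragmentation can therefore be decided from the hopping matrix and the interaction strengths alone, and in periodic models it is strong whenever it occurs. In diamond necklaces the CLS parities account for all of it. They owe their existence to the symmetry between the arms, and they disappear when that symmetry is broken, even if the flat band is kept.

The classification does not prove thermalization within a sector. It does not cover quasilocal operators, or operators that are conserved only at a fixed small number of particles. The proof also uses the unbounded occupation of each site, so it does not apply to hard-core bosons or fermions, nor to Hamiltonians projected onto a flat band. Whether a similar criterion holds for the Fermi-Hubbard model on general lattices, outside its integrable cases, remains open.

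\end{document}
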